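\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\pos}{\mathrm{pos}}
\newcommand{\pair}[2]{\langle #1 , #2 \rangle}
\newcommand{\su}{{}^2A_2}
\newcommand{\suz}{{}^2B_2}
\newcommand{\ree}{{}^2G_2}

\title{Canonical Projective Models and Invariants of the Deligne-Lusztig Varieties Associated to Coxeter Elements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A Coxeter element of a finite group of Lie type of rank $r$ determines a smooth projective Deligne-Lusztig variety of dimension $r$. We give a projective model of this variety, by a construction that is the same in all types, and show that its invariant forms make up a polynomial ring on $2r$ explicit generators. For every $N$ we find invariant forms that cut out the points of the open variety defined over $\F_{q^N}$, and we prove a quadratic relation that computes these forms recursively. This extends Kane's results on the curves of types $\su$, $\suz$ and $\ree$ to all ranks and all extension fields. We also show that the ring of invariants is not polynomial for any longer word.
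\end{abstract}

\section{Introduction}

Let $G$ be a simply connected, almost simple group in characteristic $p$, and let $\sigma$ be a Steinberg endomorphism with $r$ orbits on the Dynkin diagram. A Coxeter element $w=s_{j_1}\cdots s_{j_r}$, with one factor from each orbit, determines a Deligne-Lusztig variety $X^\circ$ of dimension $r$. Its closure $X$ in the flag variety is smooth. These varieties were introduced to study the representations of $G^\sigma$ (\cite{DL,Lusz}). For $r=1$ they are the projective line and the Hermitian, Suzuki and Ree curves, and Gross \cite{Gross} showed that $X/G^\sigma\cong\PP^1$.

For the three twisted groups of rank one, Kane \cite{Kane} embedded $X$ in a projective space and gave equations for the image. He found its degree to be $|G^\sigma|/(|B^\sigma||T^\sigma|)$, where $B$ is a $\sigma$-stable Borel subgroup and $T$ a Coxeter torus. With $d$ the Coxeter number, he constructed forms cutting out the points of degree $1$, $d$ and $d+1$, and proved a relation among them. His three cases are handled separately, and he remarks that there may be a common treatment.

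In this paper we give such a treatment, with no restriction on the rank of the group or the degree of the points. Let $\delta$ be the order of $\sigma$ on the diagram, so that $\sigma^\delta$ is an $\F_q$-Frobenius. Let $\delta_j$ be the size of the orbit of the node $j$, and let $V_j$ be the corresponding fundamental Weyl module. The Coxeter number $d$ is the number of roots divided by $r\delta$.

\begin{thm}\label{main}
For every $G$, $\sigma$ and $w$ as above, the following hold.
\begin{enumerate}
\item $X$ embeds in $\PP(V_{j_1})\times\cdots\times\PP(V_{j_r})$, where it is cut out as a scheme by the equations of Section \ref{model}. The hyperplane classes $L_1,\ldots,L_r$ of the factors satisfy, on $X$,
$$
L_1\cdots L_r=\frac{|G^\sigma|}{|B^\sigma||T^\sigma|}.
$$
\item Let $Y\subset\prod_i(V_{j_i}\setminus 0)$ be the multicone over $X$. There are explicit $G^\sigma$-invariant forms $\Delta_1,E_1,\ldots,\Delta_r,E_r$ that give an isomorphism
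$$
Y/G^\sigma\cong(\A^2\setminus 0)^r.
$$
In particular they freely generate the ring of invariant functions on $Y$, and $X/G^\sigma$ is a toric variety. The form $\Delta_1\cdots\Delta_r$ cuts out $X\setminus X^\circ$, and $E_i$ is a section of $L_i^{b_i}$, where $b_1\cdots b_r=|B^\sigma|$.
\item There are explicit invariant forms $R_{i,k}$ ($1\le i\le r$, $k\ge0$), with $R_{i,0}=1$ and $R_{i,1}=E_i$, that have the following property. For every $N\geq 1$, the subscheme of $X$ defined by
$$
R_{i,k}=0\quad\textrm{for all $i,k$ with}\quad \delta(N-d)<k\delta_{j_i}<\delta N
$$
is reduced and equals $X^\circ(\F_{q^N})$.
\item The $R_{i,k}$ satisfy the relation (\ref{relation}) below, which determines them all from the $\Delta_i$ and $E_i$.
\end{enumerate}
\end{thm}

For $G^\sigma=\SL_2(\F_q)$, part 2 is Dickson's theorem \cite{Dickson}. For the three twisted curves, Kane's relation is the first instance of part 4. The remaining instances give a form cutting out the points of exact degree $N$, for every $N$ (Corollary \ref{curves}).

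The variety $Y$ has an analogue $Y(\mathbf{j})$ for any word $\mathbf{j}$ in the nodes (Section \ref{basic}). Part 2 cannot be extended to any longer word.

\begin{thm}\label{converse}
Let $\mathbf{j}$ be a word meeting every orbit of $\sigma$. The following are equivalent: $\mathbf{j}$ meets each orbit exactly once; the $G^\sigma$-invariant functions on $Y(\mathbf{j})$ form a polynomial ring; $Y(\mathbf{j})/G^\sigma$ is smooth.
\end{thm}

Kane's models of the curves have been followed by other equations for the Suzuki and Ree curves (\cite{ED}), by the order sequence of the Ree curve (\cite{Sk}), and by generators of the invariant function fields in affine coordinates (\cite{Tim}). In higher rank, Lusztig \cite{Lusz} counted $X^\circ(\F_{q^N})$ and determined $X^\circ/U^\sigma$, where $U$ is the unipotent radical of $B$. Muller \cite{Muller} recently extended such unipotent quotients across the boundary, and our local coordinates are of this kind. When $\sigma$ is a Frobenius map, the cross-section theorem of He and Lusztig \cite{HL} identifies the $G^\sigma$-orbits on the usual cover of $X^\circ$ with the points of an affine space. Part 2 supplies explicit coordinates on this quotient and extends them over the boundary.

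Several of our tools are borrowed. The definition of $R_{i,k}$ as a ratio of pairings follows Kane. The relation comes from a determinantal identity of Fomin and Zelevinsky \cite{FZ}. It has the shape of a $T$-system in which the shift is $\sigma$, and part 3 is a form of the periodicity of restricted $T$-systems (see \cite{KNS}). The expansion in Proposition \ref{regular} is the expansion in trails of \cite{BZ}. Lemma \ref{time} is a version of the Coxeter plane argument, and its time function corresponds to the height functions of \cite{FO}. We include proofs of everything that we need from these sources.

Section 2 fixes notation and proves one lemma about Coxeter words. Section 3 proves Theorem \ref{main}. Section 4 treats the curves, and may be read alongside Section 3 as an example. Section 5 proves Theorem \ref{converse}.

\section{Preliminaries}

\subsection{Basic Theory of the Deligne-Lusztig Variety}\label{basic}

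We work over $\F=\overline{\F_p}$. Fix a $\sigma$-stable maximal torus $T_0\subset B=T_0U$, and let $B^-$ be the opposite Borel. Let $S$ be the set of nodes, with simple roots $\alpha_j$, fundamental weights $\omega_j$ and reflections $s_j$. Let $w_0$ be the longest element of the Weyl group, and define $j^*$ by $\omega_{j^*}=-w_0\omega_j$. For $j\ne k$ put $A_{jk}=-\alpha_k^\vee(\alpha_j)\ge 0$. We write $\pos(gB,g'B)=u$ if $g^{-1}g'\in BuB$, and call two flags opposite if $u=w_0$.

We use the following standard facts (see \cite{St}). The root homomorphisms $\phi_j:\SL_2\to G$ can be chosen so that $\sigma(\phi_j(M))=\phi_{\sigma j}(M^{(q_j)})$, where $M^{(q_j)}$ has the entries of $M$ raised to the power $q_j$. Here $q_j$ is a power of $p$ depending only on the length of $\alpha_j$. Each $\delta_j$ is $1$ or $\delta$, and $\sigma^{\delta_j}$ has zero differential. The product of the $q_k$ over the orbit of $j$ is $\bar q_j:=q^{\delta_j/\delta}$. The order $|T_0^\sigma|$ is the product of $\bar q_j-1$ over the orbits, and $|U^\sigma|$ is the product of $q_j$ over the letters of a reduced word for $w_0$. The Lang map $g\mapsto g^{-1}\sigma(g)$ is \'etale and surjective on every connected $\sigma$-stable subgroup.

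Let $H_j=\phi_j(\SL_2)U$. This is a subgroup of $G$, whose quotient by its unipotent radical is $\SL_2$. For a word $\mathbf{j}=(j_1,\ldots,j_s)$ define
$$
Y(\mathbf{j})=\{(g_0U,\ldots,g_sU): g_{n-1}^{-1}g_n\in H_{j_n},\ g_sU=\sigma(g_0)U\}.
$$
Let $\Delta_n$ be the lower left entry of the image of $g_{n-1}^{-1}g_n$ in $\SL_2$. This is a well defined $G^\sigma$-invariant function, and it vanishes exactly when $g_{n-1}B=g_nB$.

Choosing a representative $g_0$ gives a $U$-torsor over $Y(\mathbf{j})$. This torsor is the pullback of the Lang map along the multiplication map $H_{j_1}\times^U\cdots\times^UH_{j_s}\to G$. Hence the scheme $Y(\mathbf{j})$ is smooth of pure dimension $2s$, and $(\Delta_1,\ldots,\Delta_s)$ is a smooth map to $\A^s$. It is also quasi-affine, since $G/U$ is.

\subsection{Representation Theory}

Let $v_j\in V_j$ be a highest weight vector. The map $gU\mapsto(gv_j)_{j\in S}$ identifies $G/U$ with the multicone over $G/B$ in $\prod_j(V_j\setminus0)$. The multicone is projectively normal, and its ideal is generated by quadrics (\cite{KR}), which we call the Pl\"ucker relations. Two points $gU$ and $g'U$ have the same components for all $k\neq j$ exactly when $g^{-1}g'\in H_j$. Write $f_j^{(\kappa)}$ for the divided powers of the lowering operator. The group $H_j$ acts on the span of $v_j$ and $f_jv_j$ through the standard representation of $\SL_2$.

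The rule $\Phi(gv_j)=\sigma(g)v_{\sigma j}$ defines a map $Gv_j\to Gv_{\sigma j}$ that is homogeneous of degree $q_j$. By projective normality it is given by polynomials of that degree.

There is a $G$-invariant pairing $V_j\times V_{j^*}\to\F$, under which $v_{j^*}$ pairs nontrivially with the lowest weight space of $V_j$ and with no other weight space. If $\pos(gB,g'B)=u$, then
\begin{equation}\label{opp}
\pair{gv_j}{g'v_{j^*}}\neq0\iff u\omega_{j^*}=w_0\omega_{j^*}.
\end{equation}
In particular two flags are opposite exactly when all these pairings are non-zero.

A function on $G$ that is invariant under $U\times U$, and has a given weight for $T_0\times T_0$, is determined by one value on the dense cell $Bw_0B$. This has two consequences. First, for $v\in Gv_j$ and $v'\in Gv_{j^*}$,
\begin{equation}\label{twist}
\pair{\Phi v}{\Phi v'}=c_j\pair{v}{v'}^{q_j}
\end{equation}
with a constant $c_j\neq0$. Second, since $2\omega_j-\alpha_j=\sum_{k\ne j}A_{jk}\omega_k$, there is a constant $\epsilon_j$ such that
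\begin{equation}\label{det}
\det\begin{pmatrix}\pair{gv_j}{g'v_{j^*}}&\pair{gv_j}{g'f_{j^*}v_{j^*}}\\ \pair{gf_jv_j}{g'v_{j^*}}&\pair{gf_jv_j}{g'f_{j^*}v_{j^*}}\end{pmatrix}
=\epsilon_j\prod_{k\neq j}\pair{gv_k}{g'v_{k^*}}^{A_{jk}}.
\end{equation}

\subsection{Basic Techniques}

Our approach is to replace a point of $X$ by the infinite chain of flags obtained from it by applying $\sigma$ repeatedly. Extend the Coxeter word $(j_1,\ldots,j_r)$ to all $n\in\Z$ by $j_{n+r}=\sigma j_n$. We call $n$ a \emph{position} and $j_n$ its \emph{letter}. Let $n[k]$ be the first position after $n$ with letter $k$. Let $n^{\pm}=n\pm\delta_{j_n}r$ be the next and previous positions with the same letter as $n$. Put $h=\delta d$. The following lemma is what allows all types to be treated together.

\begin{lem}\label{time}
There is a function $t:\Z\to\mathbb{R}$, called time, with $t(n+r)=t(n)+1$ and the following properties.
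\begin{enumerate}
\item Let $k$ be adjacent to $j=j_n$. If $\delta_k\le\delta_j$, then $t(n[k])-t(n)=\delta_k/2$. If $\delta_k>\delta_j$, then as $k$ runs over its orbit, $t(n[k])-t(n)$ runs over $\frac12,\frac32,\ldots,\delta-\frac12$. In particular, positions whose letters are equal or adjacent are ordered in the same way by $t$ as by size.
\item For every real $\theta$, the letters of the positions with $\theta\le t(n)<\theta+h/2$, taken in order of time, form a reduced word for $w_0$.
\item There is a bijection $\iota$ of $\Z$ with $t(\iota n)=t(n)+h/2$ and $j_{\iota n}=j_n^*$. It commutes with $n\mapsto n+r$.
\end{enumerate}
Moreover $d$ is an integer and $d\ge2$.
\end{lem}

\begin{proof}
In type $A_1$ take $t(n)=n$. Otherwise, first require $t(n^+)=t(n)+\delta_{j_n}$, which leaves one free constant for each node. For each edge $\{j,k\}$ with $\delta_j\ge\delta_k$, require each occurrence of $j$ to be midway in time between the occurrences of $k$ on either side of it. This is a single condition on the difference of two constants, and it is symmetric in $j$ and $k$ when $\delta_j=\delta_k$. The diagram is a tree, so there is a solution, unique up to a constant. Since $n\mapsto t(n+r)$ is another solution, $t(n+r)-t(n)$ is constant, and it must be $1$. Part 1 follows.

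For the rest we construct a periodic trajectory in the Weyl chamber. Work in the real reflection representation, with the $\alpha_j$ rescaled to unit length, and let $c_{jk}=-2\alpha_j\cdot\alpha_k$ for $j\neq k$. Let $0<\varphi<\pi/\delta$, and let $(\eta_j)$ be a positive $\sigma$-invariant vector. For $j=j_n$, define $\gamma_j$ on $[t(n),t(n^+)]$ as follows. It is continuous, vanishes at both ends, and satisfies $\gamma_j''=-\varphi^2\gamma_j$, except that $\gamma_j'$ drops by $c_{jj_l}\eta_{j_l}$ at time $t(l)$ for each $n<l<n^+$ with $j_l$ adjacent to $j$. The interval is shorter than $\pi/\varphi$, so its Green's function is positive, and $\gamma_j>0$ in the interior. The drops are placed symmetrically about the midpoint. Hence the slopes at the two ends are $\pm\tilde\eta_j$, where
$$
\tilde\eta_j=\sum_l c_{jj_l}\eta_{j_l}\frac{\sin\varphi(t(n^+)-t(l))}{\sin\varphi\delta_j}.
$$

The map $\eta\mapsto\tilde\eta$ is an irreducible non-negative matrix $M(\varphi)$ acting on $\sigma$-invariant vectors. Its limit as $\varphi\to0$ is conjugate, by $\mathrm{diag}(\delta_j)$, to $\frac12(c_{jk})$ acting on these vectors. This limit has spectral radius less than $1$, because the matrix $(\alpha_j\cdot\alpha_k)$ is positive definite. As $\varphi\to\pi/\delta$, the non-zero entries in the rows with $\delta_j=\delta$ tend to infinity, and the other non-zero entries stay away from $0$. So the spectral radius tends to infinity. By the Perron-Frobenius theorem we may therefore choose $\varphi$ and $\eta$ with $\tilde\eta=\eta$.

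Define $\gamma(\theta)$ by $\gamma\cdot\alpha_j=\gamma_j$. This path stays in the closed fundamental chamber, and it meets the wall $j$ exactly at the times of the positions with letter $j$. At time $t(l)$ its velocity changes by $2\eta_{j_l}\alpha_{j_l}$, which is the reflection in that wall. (Walls that are met at the same time are orthogonal.) Unfolding the reflections gives a path $\Gamma$ with $\Gamma''=-\varphi^2\Gamma$ everywhere, lying in no root hyperplane.

Such a path meets each root hyperplane exactly once in each half-open interval of length $\pi/\varphi$. Also $\Gamma(\theta+\pi/\varphi)=-\Gamma(\theta)$, and so $\gamma(\theta+\pi/\varphi)=-w_0\gamma(\theta)$. This proves parts 2 and 3 with $\pi/\varphi$ in place of $h/2$; here $\iota$ commutes with the shift because $\sigma$ commutes with $*$. Finally, $2\pi/\varphi$ is a period of $\gamma$, hence a multiple of $\delta$, and it exceeds $2\delta$. An interval of this length contains $2\pi r/\varphi$ positions, and by part 2 this is the number of roots. Hence $2\pi/\varphi=h$.
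\end{proof}

\subsection{Notes}

By a \emph{form} we mean a multihomogeneous regular function on $Y$, that is, a section of a line bundle $L_1^{e_1}\cdots L_r^{e_r}$ on $X$. As in \cite{Kane}, our forms arise as quotients of polynomials. We do not claim that they extend to the ambient space, or that the equations below generate the whole homogeneous ideal of $X$.

The set $X^\circ(\F_{q^N})$ consists of all points fixed by $\sigma^{\delta N}$, including those defined over smaller fields.

\section{The Variety Associated to a Coxeter Element}

\subsection{The Projective Model}\label{model}

Given vectors $v(i)\in V_{j_i}$ for $1\le i\le r$, define $v(n)\in V_{j_n}$ for all $n\ge1$ by $v(n+r)=\Phi(v(n))$. Our equations are the following.
\begin{itemize}
\item For each $0\le n<r$, the tuple $(v(n[k]))_{k\in S}$ satisfies the Pl\"ucker relations.
\end{itemize}

On the scheme that these equations define in $\prod_i(V_{j_i}\setminus0)$, the $n$th tuple is a point $g_nU$ of $G/U$. The tuple for $n=r$ is $\sigma(g_0)U$, and the tuples for $n-1$ and $n$ differ only in the component $j_n$. Conversely, a point of $Y(j_1,\ldots,j_r)$ gives a solution $v(n)=g_{n-1}v_{j_n}$. These constructions are inverse to each other, so our scheme is the smooth variety $Y:=Y(j_1,\ldots,j_r)$.

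The torus $\TT=\Gm^r$ acts freely on $Y$ by scaling $v(1),\ldots,v(r)$. These vectors are components of $g_0U$, so $Y/\TT$ embeds in $G/B$. Its image consists of the flags $B_0$ that are joined to $\sigma(B_0)$ by a chain $B_0,\ldots,B_r$ with $\pos(B_{n-1},B_n)\in\{1,s_{j_n}\}$. The dense open set $Y^\circ$ where $\Delta_1\cdots\Delta_r\ne0$ maps onto $X^\circ=\{B_0:\pos(B_0,\sigma B_0)=w\}$. Hence $Y/\TT=X$. This proves the first sentence of Theorem \ref{main}(1).

We extend $g_nU$, $B_n=g_nB$, $v(n)$ and $\Delta_n$ to all $n\in\Z$ by $g_{n+r}U=\sigma(g_n)U$. Then $\Delta_{n+r}=\Delta_n^{q_{j_n}}$. For $n\ge1$ the functions $v(n)$ and $\Delta_n$ are regular; for $n\leq0$ they are defined on $\F$-points. With $j=j_n$ we have
\begin{equation}\label{wedge}
v(n)\wedge v(n^+)=\Delta_n\cdot g_{n-1}(v_j\wedge f_jv_j).
\end{equation}
So if an element of $\TT$ multiplies each $v(n)$ by $z(n)$, then it multiplies $\Delta_n$ by
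\begin{equation}\label{weight}
z(n)z(n^+)\prod_{k\neq j}z(n[k])^{-A_{jk}}.
\end{equation}

\subsection{Local Coordinates}

Let $Y^-\subset Y$ be the open set where $B_0$ is opposite to $B^-$.

\begin{lem}\label{chart}
At a point of $Y^-$, every $B_n$ is opposite to $B^-$. The $G^\sigma$-translates of $Y^-$ cover $Y$, and $G^\sigma$ acts freely on $Y^\circ$.
\end{lem}

\begin{proof}
Fix a point of $Y$ and a $\sigma$-stable Borel $B'$, and let $u_n=\pos(B',B_n)$. Then $u_n\in\{u_{n-1},u_{n-1}s_{j_n}\}$ and $u_r=\sigma(u_0)$. In the real reflection representation with unit roots, let $\varpi$ be the sum of the basis vectors dual to the simple roots in the orbit of $j_n$. The vectors $u_0\varpi$ and $u_r\varpi=\sigma(u_0\varpi)$ have the same height. Among the steps $1,\ldots,r$, only step $n$ can change $u_l\varpi$. If $u_n\ne u_{n-1}$, that step changes it by a non-zero multiple of a root, which changes the height. Hence all $u_n$ equal one element $u$, and $\sigma(u)=u$. This proves the first statement.

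If $u\neq w_0$, there is an orbit $O$ with $s_ju>u$ for all $j\in O$. Let $w_O$ be the longest element generated by these $s_j$. Choose a $\sigma$-stable $B''$ with $\pos(B'',B')=w_O$. Then $\pos(B'',B_0)=w_Ou$ is longer than $u$. So $B_0$ is opposite to some $\sigma$-stable Borel, and every such Borel is $G^\sigma$-conjugate to $B^-$.

On $Y^\circ$, the distinct flags $B_{n-1}$ and $B_n$ are both in position $u$, which forces $us_{j_n}<u$ for all $n$. So $u=w_0$ for every $B'$. The stabilizer of a point of $Y$ is a $p$-group, and hence lies in the unipotent radical of some $B'$. That radical acts freely on the flags opposite to $B'$.
\end{proof}

On $Y^-$ we take the unique representatives $g_n\in B^-$. Then
$$
y_n:=g_{n-1}^{-1}g_n=\phi_{j_n}\begin{pmatrix}a_n&0\\ \Delta_n&a_n^{-1}\end{pmatrix},\qquad a_{n+r}=a_n^{q_{j_n}}.
$$
Thus $Y^-$ is the variety of solutions of $g_0^{-1}\sigma(g_0)=y_1\cdots y_r$ with $g_0\in B^-$. Since the Lang map of $B^-$ is \'etale, the functions $a_i,\Delta_i$ for $1\le i\le r$ are \'etale coordinates on $Y^-$. By Lemma \ref{chart}, any $G^\sigma$-invariant assertion about $Y$ may be checked on $Y^-$.

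Call $K\subset\Z$ a \emph{cut} if it is an initial segment of some total order that refines the order by time. The $y_n$ with distinct, non-adjacent letters commute, and $y_n$ fixes $v_k$ for $k\neq j_n$. By Lemma \ref{time}(1) we may therefore rearrange the $y_n$ in order of time. This attaches to each cut $K$ an element $g_K\in B^-$ with two properties. First, $g_{K\cup\{n\}}=g_Ky_n$ when $K\cup\{n\}$ is a cut and $n\notin K$. Second, $g_Kv_j=v(n)$, where $n$ is the first position outside $K$ with letter $j$.

\subsection{Divisors of Note}

For positions with $j_n=j_m^*$, write $\pair{m}{n}$ for the invariant function $\pair{v(m)}{v(n)}$. On $Y^-$, with $j=j_m$ and $t(m)\le t(n)$, we have
\begin{equation}\label{product}
\pair{m}{n}=\pair{y_{l_s}^{-1}\cdots y_{l_1}^{-1}v_j}{v_{j^*}},
\end{equation}
where $l_1,\ldots,l_s$ are the positions with $t(m)\le t(l)<t(n)$, in order of time.

The \emph{window} of $m$ is the set of $l$ with $t(m)\le t(l)<t(m)+h/2$. Apply the reflections of the window to $\omega_j$, in order of time, and suppose that the one at position $l$ subtracts $\kappa^0_l\alpha_{j_l}$. Since the word is reduced, $\kappa_l^0\geq0$. Put $\kappa_l^0=0$ outside the window. Then $\sum_l\kappa^0_l\alpha_{j_l}=\omega_j+\omega_{j^*}$.

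\begin{lem}\label{first}
If $|t(n)-t(m)|<h/2$, then $\pair{m}{n}=0$. Moreover $\iota m>m$, and
\begin{equation}\label{monomial}
\pair{m}{\iota m}=c\prod_l\Delta_l^{\kappa_l^0}
\end{equation}
for a constant $c\ne0$.
\end{lem}

\begin{proof}
We may work on $Y^\circ\cap Y^-$. By (\ref{opp}), $\pair mn$ and $\pair nm$ vanish together, so assume $t(m)\le t(n)<t(m)+h/2$. The flags of the cuts $\{t<t(m)\}$ and $\{t<t(n)\}$ are in a position $u$ with $us_{j_n}>u$, by Lemma \ref{time}(2). Hence $u\omega_{j_n}\ne w_0\omega_{j_n}$, and $\pair mn=0$.

Next, $y_l$ lies in $U\dot s_lU$, where $\dot s_l=\phi_{j_l}\left(\begin{smallmatrix}0&-1/\Delta_l\\ \Delta_l&0\end{smallmatrix}\right)$. The window is reduced, so when $n=\iota m$ we may replace each $y_l$ by $\dot s_l$ in (\ref{product}). This gives (\ref{monomial}).

If $\kappa^0_l\ne0$, then either $j_l=j$, or $\kappa^0_{l'}\ne0$ for an earlier $l'$ whose letter is adjacent to $j_l$. By induction, $l\ge m$. Every simple root occurs in $\omega_j+\omega_{j^*}$, so some such $l$ has letter $j^*$. Then $m\le l<\iota m$.
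\end{proof}

Define
$$
R(m,n)=\frac{\pair{m}{n}}{\pair{m}{\iota m}},
$$
and call $t(n)-t(\iota m)$ the \emph{level} of $(m,n)$. The level is a multiple of $\delta_{j_m}$. By (\ref{twist}),
\begin{equation}\label{shift}
R(m+r,n+r)=R(m,n)^{q_{j_m}}.
\end{equation}
For $1\le i\le r$, let $m$ be the position with $1\le m\le r$ and $\iota m\equiv i\pmod r$. We define
$$
R_{i,k}=R(m,\iota m+k\delta_{j_i}r),\qquad E_i=R_{i,1}.
$$
Thus $R_{i,k}$ has level $k\delta_{j_i}$, and each $R(m,n)$ with $m\geq1$ and non-negative level is a power of some $R_{i,k}$.

With the same $m$, let $Q_i$ be the degree of $v(\iota m)$ as a function of $v(i)$. It is a power of $p$. The function $R_{i,k}$ has degree $Q_i(\bar q_{j_i}^{\,k}-1)$ in $v(i)$, and degree $0$ in the other variables. In particular $E_i$ has degree $b_i:=Q_i(\bar q_{j_i}-1)$.

\begin{lem}\label{degrees}
We have $\prod_iQ_i=|U^\sigma|$ and $\prod_ib_i=|B^\sigma|$.
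\end{lem}

\begin{proof}
Define $Q(n)$ by $Q(n)=1$ for $1\le n\le r$ and $Q(n+r)=q_{j_n}Q(n)$. Then $\prod_i Q_i=\prod_{m=1}^rQ(\iota m)/Q(m)$. Each factor depends only on $m$ modulo $r$, so we may instead take the product over $0\le t(m)<1$. That product is the telescoped form of $\prod Q(l+r)/Q(l)=\prod q_{j_l}$, taken over $0\le t(l)<h/2$. By Lemma \ref{time}(2) this is $|U^\sigma|$. The second formula follows.
\end{proof}

We now come to the main point, which is that these ratios have no poles on the boundary.

\begin{prop}\label{regular}
If $m\geq 1$ and $(m,n)$ has non-negative level, then $R(m,n)$ is regular on $Y$. At the points of $Y^-$ where $\Delta_{\iota m}=0$, it equals $a_{\iota m}a_{(\iota m)^+}\cdots a_{n^-}$. In particular $R_{i,k}$ is a form that has no zero in common with $\Delta_i$, and $E_i=a_i^{Q_i}$ on $Y^-\cap\{\Delta_i=0\}$.
\end{prop}

\begin{proof}
Since $Y$ is normal, (\ref{shift}) allows us to assume that $m$ is so large that all positions in (\ref{product}) are positive. Let $j=j_m$. On a weight vector, $y_l^{-1}$ acts as a sum over $\kappa\geq0$ of $\pm\Delta_l^{\kappa}f_{j_l}^{(\kappa)}$ times powers of $a_l$. So $\pair mn$ is a sum of terms $\prod_l\Delta_l^{\kappa_l}$, with coefficients that are Laurent monomials in the $a_l$. The sum is over sequences $\kappa$ for which
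$$
f_{j_{l_s}}^{(\kappa_{l_s})}\cdots f_{j_{l_1}}^{(\kappa_{l_1})}v_j
$$
is a non-zero vector of lowest weight. For such a sequence, $\sum\kappa_l\alpha_{j_l}=\sum\kappa_l^0\alpha_{j_l}$.

Let $e_l$ be the sum of $\kappa^0_{l'}-\kappa_{l'}$ over the positions $l'\le l$ with the same letter as $l$. We claim that $e_l\ge0$. For $l$ past the window, this holds because the totals for each letter agree. For $l$ in the window, let $u$ be the product of the reflections applied up to and including $l$. The vector obtained after the same steps lies in the span of $\overline{BuB}\,v_j$, and every weight of this span is $\geq u\omega_j$. Comparing coefficients of $\alpha_{j_l}$ proves the claim.

Summation by parts now gives
$$
\prod_l\Delta_l^{\kappa_l-\kappa_l^0}=\prod_l\left(\frac{\Delta_{l^+}}{\Delta_l}\right)^{e_l}=\prod_l\Delta_l^{(\bar q_{j_l}-1)e_l}.
$$
Together with (\ref{monomial}), this shows that $R(m,n)$ is regular on $Y^-$, and hence on $Y$.

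Where $\Delta_{\iota m}=0$, only the terms with $e_{(\iota m)^-}=0$ survive. For these, no operator $f_{j^*}$ is applied after the window. The lowest weight is $-\omega_{j^*}$, so the last non-trivial operator must have letter $j^*$. Thus the surviving sequences are exactly those supported in the window. Their contributions from the window add up to $\pair{m}{\iota m}$. Each later $y_l^{-1}$ multiplies the lowest weight vector by $a_l$ if $j_l=j^*$, and fixes it otherwise. This gives the stated value.
\end{proof}

\begin{prop}
For all $m,n$ with $j_m=j$ and $j_n=j^*$,
\begin{equation}\label{relation}
R(m,n)R(m^+,n^+)-R(m,n^+)R(m^+,n)=\frac{\Delta_n}{\Delta_{\iota m}}\prod_{k\neq j}R(m[k],n[k^*])^{A_{jk}}.
\end{equation}
\end{prop}

\begin{proof}
By (\ref{det}) with $g=g_{m-1}$ and $g'=g_{n-1}$, and by (\ref{wedge}),
$$
\pair mn\pair{m^+}{n^+}-\pair{m}{n^+}\pair{m^+}{n}=\epsilon_j\Delta_m\Delta_n\prod_{k\neq j}\pair{m[k]}{n[k^*]}^{A_{jk}}.
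$$
Divide this by the same identity for $n=\iota m$. In that identity, $\pair{m^+}{\iota m}=0$ by Lemma \ref{first}. Also $(\iota m)^+=\iota(m^+)$, and $(\iota m)[k^*]=\iota(m[k])$ for $k$ adjacent to $j$. The result is (\ref{relation}).
\end{proof}

Take $1\le m\le r$ and $(m,n)$ of positive level. Then every term of (\ref{relation}) is a power of some $R_{i,k}$ or $\Delta_i$, and we can solve for $R(m,n^+)$. By Lemma \ref{time}(1), the quantity $t(n')-t(m'^+)$ is larger for $(m',n')=(m,n^+)$ than for any other pair that appears. So the relation determines every $R_{i,k}$ from those with $k\le1$ and the $\Delta_i$. This proves Theorem \ref{main}(4).

For example, if $\delta=1$ and the nodes are labelled so that $j_i=i$, the first instance is
$$
R_{i,2}=E_i^{q+1}-\Delta_i^{b_i}\prod_{k^*>i^*}E_k^{A_{ik}}\prod_{k^*<i^*}E_k^{qA_{ik}}.
$$

\subsection{The Quotient}

By Proposition \ref{regular}, the pairs $(\Delta_i,E_i)$ define a $G^\sigma$-invariant map
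$$
\pi:Y\to(\A^2\setminus0)^r.
$$

\begin{lem}
The map $\pi$ is finite.
\end{lem}

\begin{proof}
Since $Y$ is quasi-affine, it is enough to show that $\pi$ is proper. Let $y$ be a point of $Y$ over the fraction field of a discrete valuation ring, and suppose that $\pi(y)$ is an integral point of $(\A^2\setminus0)^r$. Write $y=z\cdot y'$, where $y'$ is an integral point of $Y$ and $z$ is a point of $\TT$. Let $\nu(n)$ be the valuation of $z(n)$, so that $\nu(n+r)=q_{j_n}\nu(n)$. We must show that $\nu=0$.

Passing from $y'$ to $y$ changes the valuation of $E_i$ by $b_i\nu(i)$. By (\ref{weight}), it changes that of $\Delta_n$ by
$$
\chi_n(\nu):=\nu(n)+\nu(n^+)-\sum_{k\ne j_n} A_{j_nk}\,\nu(n[k]).
$$
At both $y$ and $y'$, the smaller of the valuations of $\Delta_i$ and $E_i$ is $0$. So $\nu(i)$ and $\chi_i(\nu)$ are not both positive and not both negative. Hence $\nu(n)\chi_n(\nu)\le0$ for all $n$.

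Now $\nu(n^+)$ has the same sign as $\nu(n)$, and $A_{jk}\ge0$. It follows that $\chi_n(|\nu|)\le0$ for all $n$. Comparing multidegrees in (\ref{monomial}) gives
$$
|\nu(m)|+|\nu(\iota m)|=\sum_l\kappa_l^0\chi_l(|\nu|)\le0
$$
for every $m$. Thus $\nu=0$.
\end{proof}

Both sides of $\pi$ are smooth of dimension $2r$, so $\pi$ is flat. We compute its degree from the fibre where all $\Delta_i=0$ and all $E_i=1$. On $Y^-$, by Proposition \ref{regular}, this fibre is the scheme
$$
\Delta_i=0,\qquad (a_i-1)^{Q_i}=0\qquad(1\le i\le r).
$$
At its points all $y_n=1$, so $g_0\in G^\sigma$. The whole fibre therefore consists of the $|G^\sigma|/|U^\sigma|$ points $(gU,\ldots,gU)$ with $g\in G^\sigma$. As $a_i,\Delta_i$ are \'etale coordinates, each point has multiplicity $\prod Q_i=|U^\sigma|$. Hence $\pi$ has degree $|G^\sigma|$.

The action of $G^\sigma$ is free on the dense set $Y^\circ$. So $Y/G^\sigma\to(\A^2\setminus0)^r$ is a finite map of degree $1$ between normal varieties, and hence an isomorphism. The ring of functions on $(\A^2\setminus0)^r$ is the polynomial ring on the coordinates. Finally, $\TT$ acts diagonally on these coordinates, so $X/G^\sigma=(\A^2\setminus0)^r/\TT$ is toric. With Lemma \ref{degrees}, this proves Theorem \ref{main}(2).

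\subsection{Points over Finite Fields}

By (\ref{shift}), whether $R(m,n)$ vanishes at a given point depends only on the level and on the orbit of $j_m$.

\begin{lem}\label{necessary}
Let $x\in X^\circ(\F_{q^N})$ and $D=\delta(N-d)$. Then $R(m,n)$ vanishes at $x$ if its level lies strictly between $D$ and $D+h$, and does not vanish if its level is $D$ or $D+h$. In particular $N\geq d$.
\end{lem}

\begin{proof}
Let $n'=n-\delta Nr$. At $x$ the vectors $v(n)$ and $v(n')$ are proportional. The difference $t(n')-t(m)$ is the level of $(m,n)$ minus $D+h/2$, so the first assertion follows from Lemma \ref{first}. If $N<d$, then level $0$ would be in the vanishing range, whereas $R(m,\iota m)=1$.
\end{proof}

\begin{lem}\label{sufficient}
Let $N\ge d$, $D=\delta(N-d)$ and $x\in X$. Suppose that for every pair $(m,n)$ of level $D$, we have $R(m,n)\ne0$ and $R(m,n^+)=0$ at $x$. Then $x\in X^\circ(\F_{q^N})$. Moreover the $r$ forms $R_{i,k}$ of level $D+\delta_{j_i}$ vanish transversally at $x$.
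\end{lem}

\begin{proof}
By Proposition \ref{regular}, $x\in X^\circ$. Let $\psi(m)=\iota m+Dr$, so that $(m,\psi m)$ has level $D$. Fix $\theta$, and let $m_1,\ldots,m_M$ be the positions with $\theta\le t<\theta+h/2$, in order of time. Let $K_a=\{t<\theta\}\cup\{m_1,\ldots,m_a\}$. Let $F_a$ and $F_a'$ be the flags of the cuts $K_a$ and $\psi K_a$. Write $\rho_a=s_{j_{m_a}}$ and $u_{ab}=\rho_{a+1}\cdots\rho_b$. We claim that
$$
\pos(F_a,F_b')=u_{ab}w_0\qquad(0\le a\le b\le M).
$$

For $b=a$, this is the non-vanishing of all $\pair{m}{\psi m}$. For $b=a+1$, the position is $w_0$ or $\rho_bw_0$, and the first is excluded because $\pair{m_b}{(\psi m_b)^+}=0$. For $b\geq a+2$ we use induction on $b-a$. Comparison with $(F_{a+1},F'_b)$ shows that the position is $u_{ab}w_0$ or $u_{a+1,b}w_0$. Comparison with $(F_a,F'_{b-1})$ shows that it is $u_{ab}w_0$ or $u_{a,b-1}w_0$. If the claim failed, we would have $u_{a+1,b}=u_{a,b-1}$. Then $u_{ab}=\rho_{a+2}\cdots\rho_{b-1}$, contradicting the fact that the word is reduced.

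Since $u_{0M}=w_0$, the claim gives $F_0=F_M'$. These are the flags of the cuts $\{t<\theta\}$ and $\{t<\theta+\delta N\}$. As $\theta$ was arbitrary, $v(m)$ is proportional to $v(m+\delta Nr)$ for all $m$. Hence $x$ is defined over $\F_{q^N}$.

For transversality, suppose that a non-zero tangent vector to $X$ at $x$ is killed by the differentials of the $r$ forms. Lift it to $Y$, and let a dot denote the derivative along it. For $m\ge1$ put $n=(\psi m)^+$. Then $\pair mn$ has derivative $0$, by (\ref{shift}). Also $\dot v(l^+)=0$ for all $l\geq1$, because $\sigma^{\delta_j}$ has zero differential. Since $\psi m\ge\iota m>m$, we get $\dot v(n)=0$, and so $\pair{\dot v(m)}{v(n)}=0$.

Take the largest $m\ge1$ for which $\dot v(m)$ is not a multiple of $v(m)$. The components of $B_m$ have positions greater than $m$, so $B_m$ is stationary to first order. Therefore $B_{m-1}$ moves in the line of flags that differ from $B_m$ only in the component $j_m$. Since $\Delta_m\neq0$, this means that $\dot v(m)=\lambda v(m)+\lambda' v(m^+)$ with $\lambda'\ne0$. Then $0=\lambda'\pair{m^+}{n}$. But $(m^+,n)$ has level $D$, which is a contradiction.
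\end{proof}

We can now prove Theorem \ref{main}(3). If $N<d$, the equations include $R_{i,0}=0$, and both sets are empty. So let $D=\delta(N-d)\geq0$. By Lemma \ref{necessary}, the points of $X^\circ(\F_{q^N})$ satisfy the equations and the hypothesis of Lemma \ref{sufficient}. The $r$ transversal forms of that lemma are among the equations, as $\delta<h$. It remains to show that every solution $x$ lies in $X^\circ(\F_{q^N})$.

Some $R_{i,k}$ vanishes at $x$ for each $i$, so $x\in X^\circ$. Let $D'$ be the largest level in $[0,D]$ at which some $R(m,n)$ is non-zero at $x$. Every form with level strictly between $D'$ and $D+h$ then vanishes at $x$.

Take $R(m,n)\neq0$ of level $D'$, and let $j=j_m$. Then $R(m^+,n^+)\ne0$ and $R(m,n^+)=0$. By (\ref{relation}), $R(m[k],n[k^*])\neq0$ for every $k$ adjacent to $j$. We use Lemma \ref{time}(1) to find the levels of these pairs. If $\delta_k\le\delta_j$, the level is $D'$. If $\delta_k>\delta_j$, then as $k$ runs over its orbit the levels have average $D'$ and are less than $D'+\delta$. None can exceed $D'$, so again all equal $D'$.

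The diagram is connected, so every orbit has a non-zero form at level $D'$. In particular $\delta$ divides $D'$. By Lemma \ref{sufficient}, $x$ is fixed by $\sigma^{D'+h}$. By Lemma \ref{necessary}, the forms of level $D'+h$ do not vanish at $x$. Hence $D'=D$, as required.

\subsection{The Degree}

By Lemmas \ref{necessary} and \ref{sufficient} with $N=d$, the forms $E_1,\ldots,E_r$ cut out $X^\circ(\F_{q^d})$ transversally. Therefore
$$
|B^\sigma|\cdot L_1\cdots L_r=(b_1L_1)\cdots(b_rL_r)=|X^\circ(\F_{q^d})|.
$$
The right side is $|G^\sigma|/|T^\sigma|$ by Lusztig \cite{Lusz}. We can also read this off from the quotient, as follows.

An element of $\TT$ acts by $g_nU\mapsto g_n\tau_nU$, where $\tau_n\in T_0$ and $\tau_r=\sigma(\tau_0)$. By (\ref{weight}), it preserves $\Delta_n$ exactly when $\tau_n=s_{j_n}(\tau_{n-1})$. So the subgroup of $\TT$ that preserves all $\Delta_n$ is $T_0^{w\sigma}\cong T^\sigma$. This is finite, so $\TT$ acts transitively on the non-zero values of $(\Delta_1,\ldots,\Delta_r)$. Hence $X^\circ(\F_{q^d})$ is the quotient, by a free action of $T^\sigma$, of the fibre of $\pi$ where all $\Delta_i=1$ and all $E_i=0$. That fibre is one free $G^\sigma$-orbit. This completes the proof of Theorem \ref{main}.

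\section{The Curves Associated to $\su$, $\suz$ and $\ree$}

\subsection{The Deligne-Lusztig Curve}

In these three cases $r=1$ and $\delta=2$. We have, respectively,
$$
q=q_0^2,\ 2q_0^2,\ 3q_0^2,\qquad d=3,\ 4,\ 6,\qquad e:=q_{j_1}A_{j_1j_2}=q_0,\ 2q_0,\ 3q_0.
$$
If $j_1$ is a long root, then $V_{j_1}$ has dimension $3$, $5$ or $14$, and our embedding is Kane's. We may take $t(n)=n$, and then $\iota n=n+d$.

Write $P_1=\Delta_1$ and $R_k=R_{1,k}$. By (\ref{weight}), $P_1$ has degree $q+1-e=|T^\sigma|$. The form $R_1$ has degree $|B^\sigma|$. Relation (\ref{relation}) becomes
\begin{equation}\label{curverel}
R_{k+1}R_{k-1}^q=R_k^e\left(R_k^{|T^\sigma|}-P_1^{|U^\sigma|(q^k-1)}\right)\qquad(k\geq1).
\end{equation}

\subsection{Divisors of Note}

Define $\mu_0=0$, $\mu_1=1$ and $\mu_{a+1}=e\mu_a-q\mu_{a-1}$. In the three cases $(\mu_1,\ldots,\mu_{d-1})$ is
$$
(1,q_0),\qquad(1,2q_0,q),\qquad(1,3q_0,2q,3q_0q,q^2).
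$$
Let $C_N$ be the sum of the points of $X^\circ(\F_{q^N})$.

\begin{cor}\label{curves}
For all $k\ge1$, the divisor of $R_k$ is $\sum_{a=1}^{d-1}\mu_aC_{k+d-a}$. The equations
\begin{equation}\label{factor}
R_k=\prod_{a=1}^{d-1}\ \prod_{N\ge d,\ N\mid k+d-a}P_N^{\mu_a}
\end{equation}
recursively define forms $P_N$ for $N\geq d$. Each $P_N$ is a polynomial in $P_1$ and $P_d$, and its divisor is the sum of the points of exact degree $N$ over $\F_q$.
\end{cor}

\begin{proof}
Suppose that $R_k(x)=0$, and let $k'<k$ be maximal with $R_{k'}(x)\ne0$. By Lemma \ref{sufficient}, $x$ lies in $C_{d+k'}$ and is a simple zero of $R_{k'+1}$. By Lemma \ref{necessary}, the forms $R_{k'+1},\ldots,R_{k'+d-1}$ vanish at $x$, and $R_{k'+d}$ does not. So $a=k-k'$ lies between $1$ and $d-1$.

At a zero of $R_k$, the last factor of (\ref{curverel}) is a unit. The orders at $x$ of $R_{k'},R_{k'+1},\ldots,R_{k'+d}$ therefore satisfy the recursion that defines $\mu$, and $R_k$ has order $\mu_a$. Conversely, if $x$ lies in $C_{k+d-a}$ with $1\le a\le d-1$, then Lemma \ref{necessary} shows that $R_k(x)=0$ and $k'=k-a$. This gives the divisor.

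In (\ref{factor}), $P_{k+d-1}$ has exponent $1$ and every other factor has smaller index. By induction $P_N$ has the stated divisor. It is therefore regular, and Theorem \ref{main}(2) applies.
\end{proof}

For example, $P_d=R_1$, and the cases $k=1,2$ of (\ref{curverel}) give
\begin{align*}
P_{d+1}&=P_d^{|T^\sigma|}-P_1^{|B^\sigma|},\\
P_{d+2}&=(P_d^eP_{d+1})^{|T^\sigma|}-P_1^{(q+1)|B^\sigma|}.
\end{align*}
The first of these is Kane's relation, up to the normalization of $P_1$.

\section{The Varieties Associated to Longer Words}

We now prove Theorem \ref{converse}. By Theorem \ref{main}, the first condition implies the second. The quotient $Y(\mathbf{j})/G^\sigma$ is quasi-affine, so it is open in the spectrum of its ring of functions. Thus the second condition implies the third.

It remains to show that the quotient is singular if $\mathbf{j}=(j_1,\ldots,j_s)$ has letters from the same orbit $O$ at two positions $l_1\neq l_2$. Consider the point $y_0=(U,\ldots,U)$, whose stabilizer is $U^\sigma$. Let $\Gamma\subset U^\sigma$ be the normal subgroup generated by the elements that fix pointwise some prime divisor through $y_0$.

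Near the image of $y_0$, the map $Y(\mathbf{j})/\Gamma\to Y(\mathbf{j})/U^\sigma$ is unramified in codimension one, and $Y(\mathbf{j})/U^\sigma\to Y(\mathbf{j})/G^\sigma$ is \'etale. The purity theorem (\cite[X.3.1]{SGA}) states that a finite dominant map from a normal variety to a smooth one is \'etale if it is unramified in codimension one. So if $Y(\mathbf{j})/G^\sigma$ were smooth, the first map would be \'etale at the image of $y_0$. As $U^\sigma$ fixes that point, this would force $\Gamma=U^\sigma$.

Project $U$ onto the product of the simple root subgroups indexed by $O$. This homomorphism commutes with $\sigma$ and has connected kernel, so it is non-trivial on $U^\sigma$. We will show that it is trivial on $\Gamma$.

Suppose that $u\in U^\sigma$ has non-trivial image. Since $\sigma$ permutes $O$ transitively, every coordinate of the image is non-zero. Let $\mathcal{P}\supset B$ be the parabolic subgroup whose Levi factor has simple roots $O$. Then $u$ acts on $\mathcal{P}/B$ as a regular unipotent element, and so it fixes only the base flag.

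Let $Z\subset Y(\mathbf{j})$ be defined by $\Delta_l=0$ for all $l\neq l_1,l_2$. On $Z$, all the flags $g_lB$ have the same image in $G/\mathcal{P}$, and this image is fixed by $\sigma$. It therefore takes finitely many values, so near $y_0$ all the flags lie in $\mathcal{P}/B$. At a fixed point of $u$ in $Z$ near $y_0$, they must all equal $B$. Such points lie in the locus $\Delta_1=\cdots=\Delta_s=0$, which has dimension $s$.

On the other hand, $Z$ is cut out by $s-2$ equations. A divisor through $y_0$ thus meets it in dimension at least $(2s-1)-(s-2)=s+1$ at $y_0$. Hence $u$ fixes no such divisor pointwise. So $\Gamma\ne U^\sigma$, and the quotient is singular. This completes the proof of Theorem \ref{converse}.

\end{document}
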